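\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defrem}[theorem]{Definitions and Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\mathrm{nc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Partial desingularization and smooth normalization]{Obstructions to partial desingularization with smooth normalization}
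\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a variety be modified outside its normal crossings locus in such a way that normalization completes the resolution of its singularities? Recent theorems on partial desingularization achieve this up to abelian quotient singularities. We show that these singularities cannot be dispensed with. In every dimension $\geq 21$, there is a normal crossings variety with no compactification whose normalization is smooth with normal crossings boundary. Moreover, the orders of the quotient singularities needed are unbounded as the dimension grows. Nothing is assumed about the way the compactification is constructed.

For admissible blowings-up, and for every procedure that commutes with automorphisms, smooth normalization fails already in dimension five, for normal crossings of order four. For admissible blowings-up, both numbers are sharp.
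\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Koll\'ar \cite[Problem 9]{Ko} asked which singularities have to be allowed in a resolution theorem that leaves all normal crossings points untouched. Some are forced by monodromy. The two branches of the surface $z^2=wx^2$ are exchanged along a loop in the $w$-axis, so no such modification of this surface is normal crossings everywhere. This obstruction concerns the way the branches are glued together, and it disappears on the normalization. The purpose of this article is to exhibit a second obstruction, which survives on the normalization.

\begin{defrem}\label{def:basic}
A \emph{variety} is a reduced, separated, equidimensional scheme of finite type over $\IC$. Points need not be closed; the \emph{codimension} of a point is that of its closure. A variety is \emph{normal crossings} (nc) of \emph{order} $k$ at a point if it is \'etale locally a hypersurface $x_1\cdots x_k=0$, with all $x_i$ vanishing at the point. The nc points of $X$ form an open subset $X^{\nc}$.

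Let $U$ be a dense open subset of a variety $X'$, and let $Y\to X'$ be the normalization. The \emph{boundary} $\partial Y$ is the inverse image of $X'\setminus U$. We say that $(X',U)$ has \emph{log smooth normalization} if $Y$ is smooth and $\partial Y$ is an nc divisor. If $X'$ is complete, we call it a \emph{compactification} of $U$.

As in \cite[Definition 1.6]{BBR}, a blowing-up of a hypersurface is \emph{admissible} if its centre is smooth, has simple normal crossings with the exceptional divisor, and the order of the hypersurface is locally constant along it.
\end{defrem}

\begin{question}\label{q:main}
(1) Does every variety $X$ admit a proper birational morphism $X'\to X$, which is an isomorphism over $X^{\nc}$, such that $(X',X^{\nc})$ has log smooth normalization?

(2) Does every nc variety have a compactification with log smooth normalization?
\end{question}

Several results point towards a positive answer. Koll\'ar's semi log resolution \cite[Theorem 16]{Ko} preserves normal crossings of order two, and its normalization is smooth with nc exceptional divisor. Building on \cite{BM, BLM}, Belotto da Silva, Bierstone and Ronzon Lavie obtain smooth normalization by admissible blowings-up when $\dim X\leq4$, and in any dimension when only normal crossings of order $\leq 3$ are to be preserved \cite[Theorems 1.7, 1.8 and Remark 1.9]{BBR}.

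In general, there is a modification of $X$ by an nc orbifold which preserves $X^{\nc}$, by theorems of Belotto da Silva and Bierstone \cite{BB}, W{\l}odarczyk \cite{Wl}, and Abramovich and Temkin \cite{AT}; see also \cite{BBB}. The normalization of the underlying variety then has only abelian quotient singularities. For a smooth orbifold, such singularities can be removed by Bergh's destackification \cite{Be}. Our main result shows that this last step has no analogue for normal crossings.

\begin{theorem}\label{thm:main}
Both parts of Question \ref{q:main} have a negative answer in every dimension $n\geq21$. More precisely:
\begin{enumerate}
\item There is a hypersurface $X\subset\IA^{n+1}$ such that $(X',X^{\nc})$ does not have log smooth normalization, for any proper birational morphism $X'\to X$ that is an isomorphism over $X^{\nc}$.
\item There is an affine nc variety of dimension $n$ which has no compactification with log smooth normalization.
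\end{enumerate}
\end{theorem}

Quotient singularities of bounded order do not suffice either.

\begin{theorem}\label{thm:quot}
For every prime $p$, there is an affine nc variety $U$ of dimension $2p^3+5$ with the following property. Let $Y$ be the normalization of a compactification of $U$. Then $(Y,\partial Y)$ cannot be covered by \'etale charts that are quotients of smooth varieties with nc divisors by groups of order less than $p$.
\end{theorem}

In the embedded problem, the boundary condition can be imposed on the ambient variety instead of the normalization.

\begin{theorem}\label{thm:emb}
For every $n\geq 21$, there are a hypersurface $X\subset Z=\IA^{n+1}$ and a union $E$ of coordinate hyperplanes, with $X^{\nc}=X\setminus E$, having the following property. Let $\tau\colon Z'\to Z$ be a proper birational morphism which is an isomorphism over a neighbourhood of $X^{\nc}$. If $Z'$ is smooth and $\tau^{-1}(E)$ is an nc divisor, then the strict transform of $X$ has singular normalization.
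\end{theorem}

This applies to every sequence of blowings-up over the complement of $X^{\nc}$ whose centres are smooth and have normal crossings with the total transform of $E$. The centres need not be equimultiple, or even lie in the transforms of $X$.

It is pointed out in \cite[Remarks 1.9, 1.17]{BBR} that, in higher dimension, the normal forms for limits of nc points can have singular normalization. That fact alone does not answer Question \ref{q:main}, as the following example shows.

\begin{example}\label{ex:five}
Let $X\subset\IA^6$ be the hypersurface
\begin{equation}\label{eq:five}
\bigl(x_0^2-a\,h^4x_1^2\bigr)\bigl(y_0^2-ab\,h^4y_1^2\bigr)=0,\qquad h=ab.
\end{equation}
Then $X^{\nc}=X\cap\{h\neq0\}$ (Lemma \ref{lem:ex}). The normalization of the first component is $\IA^5$, with coordinates $(s,b,x_1,y_0,y_1)$, where $s^2=a$. That of the second is the singular variety $\{t^2=ab\}\times\IA^3$, on which $y_0=-tg$, with $g=h^2y_1$.

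Blow up the smooth subvariety $\{y_0+a=b=0\}$. On the first normalization, the centre is $\{y_0+s^2=b=0\}$, which is smooth and has normal crossings with $\{sb=0\}$. On the second, its ideal is $J=(a-tg,\,b)$. Since
\[
t^2-bg\,t-b(a-tg)=0,
\]
$t$ is integral over $J$. So the normalized blowing-up of $J$ is the blowing-up of $(a,b,t)$, a toric resolution. Thus a single blowing-up preserving $X^{\nc}$ gives log smooth normalization.
\end{example}

The centre in this example is neither equimultiple nor invariant under the involution $\iota\colon(x,y)\mapsto(-x,-y)$. Both features are unavoidable.

\begin{theorem}\label{thm:five}
Let $X$ be the hypersurface \eqref{eq:five}, and let $\sigma\colon X'\to X$ be a proper birational morphism which is an isomorphism over $X^{\nc}$. Assume that either
\begin{enumerate}
\item $\iota$ lifts to an automorphism of $X'$, or
\item $\sigma$ is a composite of admissible blowings-up.
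\end{enumerate}
Then the normalization of $X'$ is singular.
\end{theorem}

Here there is no hypothesis on the boundary. Case (1) covers every procedure that commutes with isomorphisms, whatever kind of blowing-up it uses. Case (2) shows that the bounds on dimension and order for smooth normalization in \cite{BBR} are optimal, as anticipated there.

\begin{remark}\label{rem:scope}
These results are lower bounds for the class of singularities in Koll\'ar's problem. They do not decide the finite list conjecture \cite[Conjecture 1.5]{BBR}. They also leave open whether smooth normalization can always be reached by a non-canonical morphism, with no condition on the boundary; see \S\ref{subsec:concl}.
\end{remark}

\subsection{Group-circulant hypersurfaces}
All our examples belong to one family, described in Section \ref{sec:circ}. Each is a union of two hypersurfaces defined by group-circulant determinants, in the sense of \cite{BB}, for the group $(\IZ/p)^m$. The branches of the first component are separated by adjoining $p$th roots of coordinates $a_1,\ldots,a_m$, and those of the second by adjoining $p$th roots of $a_1b_1,\ldots,a_mb_m$. Theorem \ref{thm:five} uses $m=1$, and the other theorems use $m=3$.

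\subsection{Approach to the main theorems}
Abhyankar \cite{Ab} showed, using valuations, that a finite extension of function fields need not come from a finite morphism of smooth projective varieties; see also Cutkosky \cite{Cu}. Our starting point is the same. The two coverings above cannot be resolved simultaneously, and Theorem \ref{thm:five} is essentially an instance of Abhyankar's obstruction.

For an arbitrary modification this is not enough. The coverings appear only as subvarieties of high codimension in the normalization $Y_1\sqcup Y_2$, and they may be singular. We use instead the double locus $D$, which maps finitely onto a \emph{divisor} in each $Y_i$. To every boundary component we attach the vector of orders of vanishing of $(a,b)$. A valuation singles out $m$ boundary components on each $Y_i$, whose $2m$ vectors are linearly independent modulo $p$. On the other hand, a dimension count on $D$ shows that, if the boundaries are nc, these vectors span a space of dimension at most $m+2$. Hence $m\leq2$.

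This count is made in Section \ref{sec:val}. Theorems \ref{thm:main} and \ref{thm:quot} are proved in Section \ref{sec:comp}, Theorem \ref{thm:emb} in Section \ref{sec:emb}, and Theorem \ref{thm:five} in Section \ref{sec:five}. The proofs do not use resolution of singularities.

\section{Group-circulant hypersurfaces}\label{sec:circ}

Fix a prime $p$ and an integer $m\geq1$, and put $q=p^m$. Let $B$ be a smooth irreducible variety with function field $K$. Let $o\in B$ be a point of codimension $2m$, and let
\[
(a,b)=(a_1,\ldots,a_m,b_1,\ldots,b_m)
\]
be a regular system of parameters of $R=\cO_{B,o}$. Choose an affine neighbourhood $B_0$ of $o$ on which these functions are regular. Put
\[
h=a_1\cdots a_mb_1\cdots b_m,\qquad B^\circ=B_0\cap\{h\neq0\}.
\]
We will take $B$ to be either an abelian variety or an affine space. In the second case, it is understood that $B_0=B$ and that $a,b$ are among the coordinates.

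The ring
\[
R'=R[s_1,\ldots,s_m,r_1,\ldots,r_m]/(s_l^p-a_l,\ r_l^p-b_l)_{1\leq l\leq m}
\]
is a regular local ring with parameters $(s,r)$. Its field of fractions $L$ has degree $q^2$ over $K$. Put $t_l=s_lr_l$, so that $t_l^p=a_lb_l$, and let
\[
K_1=K(s_1,\ldots,s_m),\qquad K_2=K(t_1,\ldots,t_m).
\]
Since $L=K_i(r_1,\ldots,r_m)$, each $K_i$ has degree $q$ over $K$. Adjoining the same roots to $\cO(B^\circ)$, we get irreducible finite \'etale coverings $T_1$, $T_2$ and $T$ of $B^\circ$, with function fields $K_1$, $K_2$ and $L$.

Let $Z=B_0\times\IA^{2q}$, with coordinates $x_I,y_I$ on the second factor, where $I\in\{0,\ldots,p-1\}^m$. For $\zeta\in\mu_p^m$, set
\[
\ell_{1,\zeta}=x_0+h^2\sum_{I\neq0}\zeta^Is^Ix_I,\qquad
\ell_{2,\zeta}=y_0+h^2\sum_{I\neq0}\zeta^It^Iy_I.
\]
The product $P_i=\prod_\zeta\ell_{i,\zeta}$ is a group-circulant determinant. It is a polynomial in $a,b,x,y$, by invariance under $\mu_p^m$. Define
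\begin{gather*}
X=X_1\cup X_2\subset Z,\qquad X_i=\{P_i=0\},\\
U=X\cap\{h\neq0\},\qquad S=B_0\times\{0\}.
\end{gather*}
Then
\begin{equation}\label{eq:dim}
n:=\dim X=\dim B+2p^m-1.
\end{equation}
For $p=2$, $m=1$ and $B=\IA^2$, we recover \eqref{eq:five}. Write $\ell_i=\ell_{i,1}$, and put
\[
Y_i^\circ=\{\ell_i=0\}\subset T_i\times\IA^{2q},\qquad
D^\circ=\{\ell_1=\ell_2=0\}\subset T\times\IA^{2q}.
\]

\begin{lemma}\label{lem:ex}
\begin{enumerate}
\item $U$ is an affine nc variety, with normalization $Y_1^\circ\sqcup Y_2^\circ$.
\item $D^\circ$ is smooth and irreducible, of dimension $n-1$. The projections $D^\circ\to Y_i^\circ$ are finite morphisms over $U$, and take $T\times\{0\}$ onto $T_i\times\{0\}$.
\item If $B$ is an affine space, then $U$ is dense in $X$ and $X^{\nc}=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character table $(\zeta^I)$ is invertible, and $h$, $s_l$, $t_l$ are units on $T$. So the $2q$ forms $\ell_{i,\zeta}$ are linear coordinates on $T\times\IA^{2q}$ over $T$, and $U\times_{B^\circ}T$ is the union of the coordinate hyperplanes. Hence $U$ is nc. The varieties $Y_i^\circ$ and $D^\circ$ are vector bundles over $T_i$ and $T$. The morphism $Y_i^\circ\to X_i\cap U$ is finite and surjective. It is birational, because a general point lies on only one of the $q$ hyperplanes. This proves (1) and (2).

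We have $X\cap\{h=0\}=\{h=x_0y_0=0\}$, which has codimension two in $Z$. So $U$ is dense in $X$. Let $w$ be one of the coordinates $a_l,b_l$. At the generic point of $\{w=x_0=0\}$, $P_2$ is a unit and the initial form of $P_1$ is $x_0^q$. The tangent cone is not reduced, so this point is not nc. The same holds for $\{w=y_0=0\}$. Since $X^{\nc}$ is open, (3) follows.
\end{proof}

\section{Valuations and boundary divisors}\label{sec:val}

\subsection{A flag valuation}
Given $g\in L^*$, take its order along $\{s_1=0\}$ in $\Spec R'$, divide by the corresponding power of $s_1$, and restrict to $\{s_1=0\}$. Continue in the same way with $s_2,\ldots,s_m,r_1,\ldots,r_m$. Dividing the resulting $2m$ integers by $p$, we get a valuation
\[
v\colon L^*\to\IQ^{2m},
\]
where $\IQ^{2m}$ is ordered lexicographically. If $e_1,\ldots,e_m,f_1,\ldots,f_m$ is the standard basis, then $v(a_l)=e_l$ and $v(b_l)=f_l$. On $K$, $v$ is given by the same procedure applied to $R$ and $(a,b)$, without division by $p$. So $v(K^*)=\IZ^{2m}$.

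\begin{lemma}\label{lem:value}
Let $F$ be $K$, $K_1$ or $K_2$, and let $g\in F^*$. If the first $m$ entries of $v(g)$ vanish, then the last $m$ entries are integers.
\end{lemma}

\begin{proof}
The index of $v(K^*)$ in $v(K_i^*)$ is at most $[K_i:K]=q$. The values of the $s_l$, or of the $t_l$, already give an extension of index $q$. Therefore $v(K_1^*)$ has basis $\{e_l/p,\ f_l\}$, and $v(K_2^*)$ has basis $\{(e_l+f_l)/p,\ f_l\}$. The assertion follows.
\end{proof}

For $j=0,\ldots,m$, let $v_j$ be the valuation given by the first $m+j$ entries of $v$. Its centre on $B$ is the prime ideal $(a_1,\ldots,a_m,b_1,\ldots,b_j)$ of $R$.

\subsection{Marked varieties}

\begin{definition}\label{def:marked}
Let $F$ be one of $K,K_1,K_2,L$. An \emph{$F$-marked variety} is a normal irreducible variety $V$, with a morphism $V\to B$, a point $\xi\in V$ over the generic point of $B$, and a $K$-isomorphism $\kappa(\xi)\cong F$, such that $v|_F$ has a centre on the closure of $\xi$. The last condition is automatic if this closure is proper over $B$.

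A \emph{morphism} of marked varieties is a $B$-morphism which respects the marked points and induces the inclusion of the corresponding subfields of $L$.
\end{definition}

Let $V$ be a marked variety. Each $v_j$ has a centre $\eta_j=\eta_j(V)$ on the closure of $\xi$, and $\eta_j$ is a specialization of $\eta_{j-1}$. Morphisms of marked varieties respect these points. For $g\in\cO_{V,\eta_j}$, we write $v_j(g)$ for $v_j(g(\xi))$. Then $v_j(g)\geq0$, with equality if and only if $g$ is a unit. The functions $a,b$ are regular at $\eta_m$, and
\begin{equation}\label{eq:vanish}
b_l \text{ vanishes at }\eta_j\quad\Longleftrightarrow\quad l\leq j.
\end{equation}

A \emph{vertical divisor} of $V$ is a prime divisor $G$ through $\eta_m$ on which $h$ vanishes. Its \emph{order vector} is
\[
u(G)=(\ord_Ga_1,\ldots,\ord_Ga_m;\ \ord_Gb_1,\ldots,\ord_Gb_m)\in\IZ^{2m}.
\]
For $1\leq j\leq m$, a \emph{$j$-divisor} is a prime divisor through $\eta_j$ on which $b_j$ vanishes. Every $j$-divisor is vertical. We say that $V$ \emph{has index $<p$} if, for every vertical divisor $G$, there is an integer $N$, $1\leq N<p$, such that $NG$ is Cartier at $\eta_m$. This holds if $V$ is smooth.

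\begin{lemma}\label{lem:mult}
Let $V$ be an $F$-marked variety, and let $G_j$ be a $j$-divisor, $j=1,\ldots,m$.
\begin{enumerate}
\item The matrix $(\ord_{G_j}b_l)$ is triangular, with positive diagonal entries. In particular, $u(G_1),\ldots,u(G_m)$ are linearly independent.
\item If $F\neq L$ and $V$ has index $<p$, then $\ord_{G_j}b_j<p$.
\item If $F\neq L$ and $V$ is smooth, then $G_j$ is the only $j$-divisor, and $\ord_{G_j}b_j=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{eq:vanish}. For (2) and (3), fix $j$, let $C_1,\ldots,C_k$ be all the $j$-divisors, and put $\mu_\alpha=\ord_{C_\alpha}b_j$. Choose $N_\alpha<p$ such that $N_\alpha C_\alpha$ has a local equation $g_\alpha$ at $\eta_j$; if $V$ is smooth, take $N_\alpha=1$. With $N=\prod N_\alpha$, we have
\[
b_j^N=(\text{unit})\cdot\prod_\alpha g_\alpha^{N\mu_\alpha/N_\alpha}\qquad\text{in }\cO_{V,\eta_j}.
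\]
In particular, $g_\alpha(\xi)\neq0$. Each $v_j(g_\alpha)$ is lexicographically positive, and $v_j(b_j)=(0,\ldots,0,1)$. It follows that $v_j(g_\alpha)=(0,\ldots,0,\gamma_\alpha)$, where $\gamma_\alpha>0$ and
\[
\sum_\alpha\frac{\mu_\alpha\gamma_\alpha}{N_\alpha}=1.
\]
By Lemma \ref{lem:value}, each $\gamma_\alpha$ is an integer. Hence $\mu_\alpha\leq N_\alpha<p$. If all $N_\alpha=1$, then $k=1$ and $\mu_1=1$.
\end{proof}

\begin{lemma}\label{lem:indep}
For $i=1,2$, let $Y_i$ be a $K_i$-marked variety of index $<p$, and let $G_{ij}$ be a $j$-divisor of $Y_i$, $j=1,\ldots,m$. Then the $2m$ vectors $u(G_{ij})$ form a basis of $\IQ^{2m}$, provided that every $a_l$ is a $p$th power in $\IC(Y_1)$ and every $a_lb_l$ is a $p$th power in $\IC(Y_2)$.
\end{lemma}

\begin{proof}
By the last hypothesis, the reduction of $u(G_{ij})$ modulo $p$ lies in the subspace $\Lambda_i$ of $\IF_p^m\times\IF_p^m$, where
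\[
\Lambda_1=\{(0,\beta)\},\qquad\Lambda_2=\{(-\beta,\beta)\}.
\]
By Lemma \ref{lem:mult}(1) and (2), the reductions of $u(G_{i1}),\ldots,u(G_{im})$ form a basis of $\Lambda_i$. Since $\Lambda_1\oplus\Lambda_2=\IF_p^{2m}$, the determinant of the $2m$ vectors is prime to $p$.
\end{proof}

We will call $(Y_1,Y_2)$ a \emph{marked pair} if each $Y_i$ is $K_i$-marked and the hypothesis on $p$th powers in Lemma \ref{lem:indep} holds.

\subsection{Counting boundary components}

\begin{lemma}\label{lem:chain}
Let $V$ be a marked variety, with generic point $\omega_0$. There are points $\omega_1,\ldots,\omega_m$ of $V$ such that, for each $j\geq1$, $\omega_j$ has codimension $j$, $b_j$ vanishes at $\omega_j$, and
\[
\eta_j\in\overline{\{\omega_j\}}\subset\overline{\{\omega_{j-1}\}}.
\]
\end{lemma}

\begin{proof}
Suppose that $\omega_{j-1}$ has been chosen. Its closure $W$ contains $\eta_{j-1}$, and therefore $\eta_j$. By \eqref{eq:vanish}, the restriction of $b_j$ to $W$ is a nonzero non-unit of $\cO_{W,\eta_j}$. Let $\omega_j$ correspond to a minimal prime over it. By the principal ideal theorem, $\omega_j$ has codimension one in $W$.
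\end{proof}

If $\varphi\colon V\to V'$ is a morphism of marked varieties (possibly the identity), then $b_j$ vanishes at $\varphi(\omega_j)$, and hence on a prime divisor through that point. Therefore:
\begin{equation}\label{eq:through}
\text{for each $j$, some $j$-divisor of $V'$ passes through }\varphi(\omega_m).
\end{equation}

\begin{lemma}\label{lem:pull}
Let $\varphi\colon V\to V'$ be a morphism of marked varieties, where $V'$ has index $<p$. Let $\omega\in V$ be a point that specializes to $\eta_m$, and let $G$ be a vertical divisor of $V$ through $\omega$. Then $u(G)$ lies in the $\IQ$-span of the order vectors of the vertical divisors of $V'$ through $\varphi(\omega)$.
\end{lemma}

\begin{proof}
Let $C_\alpha$ be the vertical divisors through $\varphi(\omega)$. Choose $N\geq1$ such that each $NC_\alpha$ has a local equation $g_\alpha$ at $\varphi(\omega)$. If $w$ is one of the functions $a_l,b_l$, then
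\[
w^N=(\text{unit})\cdot\prod_\alpha g_\alpha^{\ord_{C_\alpha}w}\qquad\text{in }\cO_{V',\varphi(\omega)}.
\]
Each $g_\alpha$ divides a power of $h$, and $V$ dominates $B$. So $\varphi^*g_\alpha\neq0$, and
$N\,u(G)=\sum_\alpha\ord_G(\varphi^*g_\alpha)\,u(C_\alpha)$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $(Y_1,Y_2)$ be a marked pair, with each $Y_i$ of index $<p$. Let $D$ be an $L$-marked variety, and let $\varphi_i\colon D\to Y_i$ be morphisms of marked varieties. Then $D$ has a point $\omega$ of codimension $m$ such that
\[
\nu_1+\nu_2\geq3m,
\]
where $\nu_i$ is the number of vertical divisors of $Y_i$ through $\varphi_i(\omega)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:chain} to $D$, and take $\omega=\omega_m$. Let $W_i\subset\IQ^{2m}$ be the span of the order vectors of the vertical divisors of $Y_i$ through $\varphi_i(\omega)$.

By \eqref{eq:through}, $D$ has a $j$-divisor through $\omega$, for every $j$. The order vectors of these $m$ divisors are independent (Lemma \ref{lem:mult}(1)), and they lie in both $W_1$ and $W_2$ (Lemma \ref{lem:pull}). So $\dim(W_1\cap W_2)\geq m$.

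Again by \eqref{eq:through}, $Y_i$ has a $j$-divisor through $\varphi_i(\omega)$, for every $j$. By Lemma \ref{lem:indep}, $W_1+W_2=\IQ^{2m}$. Hence
\[
\nu_1+\nu_2\geq\dim W_1+\dim W_2=\dim(W_1+W_2)+\dim(W_1\cap W_2)\geq3m.\qedhere
\]
\end{proof}

\section{Modifications and compactifications}\label{sec:comp}

We use the notation of Section \ref{sec:circ}. Only a neighbourhood of the generic point of $S$ needs to be preserved. Let $U'$ be an open subset of $U$ which meets $S$. Let $X'$ be a variety containing $U'$ as a dense open subset, with normalization $Y=Y_1\sqcup Y_2$ and boundary $\partial Y$ relative to $U'$. We consider two situations:
\begin{enumerate}
\item[(A)] $B$ is an affine space, and the inclusion $U'\subset X$ extends to a proper morphism $X'\to X$;
\item[(B)] $B$ is an abelian variety, $X'$ is complete, and $Y$ is \'etale locally a quotient of a smooth variety by a finite group.
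\end{enumerate}

\begin{lemma}\label{lem:setup}
In either situation, $(Y_1,Y_2)$ is a marked pair, and its vertical divisors are components of $\partial Y$. There is an $L$-marked variety $D$ of dimension $n-1$, with finite morphisms of marked varieties $\varphi_i\colon D\to Y_i$.
\end{lemma}

\begin{proof}
Over $U'$, $Y_i$ coincides with $Y_i^\circ$, by Lemma \ref{lem:ex}. In particular, $K_i\subset\IC(Y_i)$, which gives the condition on $p$th powers.

The projection $Y_i\dashrightarrow B$ is a morphism. This is clear in (A). In (B), we use Weil's theorem that a rational map from a smooth variety to an abelian variety is a morphism \cite[Theorem 3.1]{Mi}. The projection is therefore regular on the smooth covering of each chart. It is invariant under the group, so it descends to the chart.

Mark $Y_i$ by the generic point $\xi_i$ of $T_i\times\{0\}$. The closure of $\xi_i$ is proper over $B$: in (A) it is proper over $S\cong B$, and in (B) it is complete. Vertical divisors lie in $\partial Y$, because $h$ is a unit on $U'$.

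Let $D$ be the normalization, in the field $\IC(D^\circ)$, of the closure of $U'\cap X_1\cap X_2$ in $X'$. Then $D$ is finite over $X'$, and coincides with $D^\circ$ over $U'$. Since $D$ is normal and $Y_i$ is finite over $X'$, the morphisms of Lemma \ref{lem:ex}(2), restricted over $U'$, extend to $X'$-morphisms $\varphi_i\colon D\to Y_i$. They are finite. Mark $D$ by the generic point of $T\times\{0\}$; its closure is finite over that of $\xi_i$, and hence proper over $B$.
\end{proof}

The following is a more precise form of Theorems \ref{thm:main} and \ref{thm:quot}.

\begin{theorem}\label{thm:precise}
In situation \textup{(A)} or \textup{(B)}, suppose that every prime divisor in $\partial Y$ is $\IQ$-Cartier, of index less than $p$ at every point. Then some point of $Y$ of codimension $m+1$ lies on at least $3m/2$ prime divisors of $\partial Y$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:count} to the morphisms of Lemma \ref{lem:setup}. Since $\varphi_i$ is finite and $\dim Y_i=\dim D+1$, the point $\varphi_i(\omega)$ has codimension $m+1$. One of $\nu_1,\nu_2$ is at least $3m/2$.
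\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p=2$, $m=3$ and $\dim B=n-15\geq6$; see \eqref{eq:dim}. For (1), let $B$ be an affine space, so that $X^{\nc}=U$. For (2), let $B$ be an abelian variety, and consider the nc variety $U$. In either case, if $(X',U)$ had log smooth normalization, Theorem \ref{thm:precise} would give a point of codimension four lying on five components of an nc divisor. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Take $m=3$, and let $B$ be an abelian variety of dimension six. Then $\dim U=2p^3+5$. Suppose that $(Y,\partial Y)$ is covered by charts $\widetilde Y/\Gamma$ as in the statement. We may assume that each $\Gamma$ acts faithfully. We are in situation (B).

Let $G$ be a prime divisor of $Y$. Its pull-back to $\widetilde Y$ is Cartier. Taking norms, we see that $|\Gamma|\,G$ is Cartier on the chart. So the local index of $G$ is everywhere less than $p$. Moreover, distinct components of $\partial Y$ pull back to divisors without common components, all contained in an nc divisor. So at most $d$ components of $\partial Y$ pass through a point of codimension $d$. For $d=4$, this contradicts Theorem \ref{thm:precise}.
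\end{proof}

\section{Modifications of the ambient variety}\label{sec:emb}

In Theorem \ref{thm:emb}, the boundary of the normalization is not assumed to be nc. We therefore compare the two components through $Z'$, instead of through their intersection.

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Take $p=2$, $m=3$, $B=\IA^{n-15}$ and $E=\{h=0\}\subset Z$. Let $X'$ be the strict transform of $X$, and suppose that its normalization $Y_1\sqcup Y_2$ is smooth. We are in situation (A), so $(Y_1,Y_2)$ is a marked pair. The generic point of $S$ makes $Z'$ a $K$-marked variety, and the finite morphisms $\psi_i\colon Y_i\to Z'$ are morphisms of marked varieties.

By Lemma \ref{lem:mult}, $Z'$ has a unique $j$-divisor $H_j$, for each $j$, and $H_1,\ldots,H_m$ are distinct.

Fix $i$, and apply Lemma \ref{lem:chain} to $Y_i$. We get a point $\omega$ of codimension $m$ in $Y_i$. By \eqref{eq:through}, there are $j$-divisors $G_{ij}$ of $Y_i$ through $\omega$, and $\psi_i(\omega)$ lies on every $H_j$. The point $\psi_i(\omega)$ has codimension $m+1$ in $Z'$. Since $\tau^{-1}(E)$ is nc, at most one vertical divisor other than the $H_j$ passes through it. By Lemma \ref{lem:pull}, there is therefore a vector $u_i\in\IZ^{2m}$ such that
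\[
u(G_{ij})\in\operatorname{span}_\IQ\{u(H_1),\ldots,u(H_m),u_i\},\qquad j=1,\ldots,m.
\]
So the $2m$ vectors $u(G_{ij})$ span a space of dimension at most $m+2$. By Lemma \ref{lem:indep}, $2m\leq m+2$, which is false for $m=3$.
\end{proof}

\section{Fourfold normal crossings in dimension five}\label{sec:five}

In \S\S\ref{subsec:equiv} and \ref{subsec:adm}, we take $p=2$, $m=1$ and $B=\IA^2$, so that $X$ is the hypersurface \eqref{eq:five}. We are in situation (A). We suppose that the normalization $Y_1\sqcup Y_2$ of $X'$ is smooth, and derive a contradiction.

\subsection{Equivariant modifications}\label{subsec:equiv}

\begin{proof}[Proof of Theorem \ref{thm:five}, case \textup{(1)}]
The involution $\iota$ lifts to $Y_i$, and its fixed locus in $Y_i$ is smooth. On $Y_i^\circ$, the fixed locus is $T_i\times\{0\}$. So the closure $\Sigma_i$ of $T_i\times\{0\}$ in $Y_i$ is a component of the fixed locus, and is therefore smooth. Marked by their generic points, the surfaces $\Sigma_1,\Sigma_2$ form a marked pair.

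Let $\Sigma$ be the normalization in $L$ of the strict transform of $S$ in $X'$. It is $L$-marked by its generic point, and it has finite surjective morphisms to both $\Sigma_i$. Let $G$ be a $1$-divisor of $\Sigma$. Its image in $\Sigma_i$ is a $1$-divisor $G_i$, and $u(G)$ is a positive multiple of $u(G_i)$. So $u(G_1)$ and $u(G_2)$ are proportional, contrary to Lemma \ref{lem:indep}.
\end{proof}

\subsection{Admissible blowings-up}\label{subsec:adm}

\begin{proof}[Proof of Theorem \ref{thm:five}, case \textup{(2)}]
We perform the blowings-up on the ambient variety, and follow the centre $\eta$ of $v$ on the successive strict transforms of $S$. We claim that, at every stage, the ambient variety is isomorphic near $\eta$ to a product $N\times\IA^2$, with coordinates $z_1,z_2$ on the second factor, where:
\begin{itemize}
\item $N$ is smooth, and $a,b$ are functions on $N$;
\item the strict transform of $S$ lies in $N\times\{0\}$;
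\item the strict transform of $X_i$ is $\{z_i^2=\phi_i\}$, where $\phi_i\in\cO_{N,\eta}$, and $\phi_1/a$ and $\phi_2/(ab)$ are nonzero squares in $\IC(N)$.
\end{itemize}
Initially, this holds with $(z_1,z_2)=(x_0,y_0)$. The inductive step is the usual maximal contact argument. Let $C$ be a centre through $\eta$. Each $z_i^2-\phi_i$ has order at most two everywhere, and has order two along the strict transform of $S$. So their product has order four at $\eta$, and hence along $C$ near $\eta$. Each factor then has order two along $C$, and its derivative $2z_i$ vanishes on $C$. Thus $C=C_0\times\{0\}$, and $\phi_i$ lies in the square of the ideal of $C_0$.

Since $C$ does not contain the generic point of $S$, the new point $\eta$ lies on the strict transform $N'=\mathrm{Bl}_{C_0}N$ of $N$. Let $e$ be a local equation of the exceptional divisor on $N'$. Near $\eta$, the new ambient variety is $N'\times\IA^2$, with coordinates $z_i/e$, and $\phi_i$ is replaced by $\phi_i/e^2$. This proves the claim.

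At the last stage, $N$ is a smooth $K$-marked variety, and $A=\cO_{N,\eta}$ is factorial. Write
\[
a=k_1c_1^2,\qquad ab=k_2c_2^2,
\]
where $k_i,c_i\in A$ and $k_i$ is square-free. Neither $v(a)$ nor $v(ab)$ is divisible by two in $v(K^*)=\IZ^2$. So $k_1$ and $k_2$ are non-units. Over $\eta$, the normalization of $\{z_i^2=\phi_i\}$ is the hypersurface $z^2=k_i$ in $N\times\IA^2$. Since it is smooth, $k_i$ has order one, and is therefore prime. By Lemma \ref{lem:mult}(3), $b$ is also prime in $A$. But
\[
k_1k_2b=\left(\frac{ab}{c_1c_2}\right)^2,
\]
and a product of three primes is not a square.
\end{proof}

\subsection{Concluding remark}\label{subsec:concl}
Theorem \ref{thm:precise} allows smooth normalization if the boundary components have excess intersections. The following example shows that the local data used in Section \ref{sec:val} cannot exclude this. Its triangular substitution is of the kind familiar from Noether normalization and from the key polynomials of a plane branch.

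\begin{example}
Let $p=2$ and $B=\IA^{2m}$, with $m$ arbitrary. Define monomials in $b$ by $\beta_m=1$ and $\beta_{l-1}=b_l\beta_l^2$. Put $\lambda_l=s_l/(b_l\beta_l)$ and $D=\Spec\IC[\lambda,r]$. Then $D$ is $L$-marked by its generic point, and the centre of $v$ is the origin.

Let $Y_1=\IA^{2m+1}$, with coordinates $(\lambda,b,z)$, and put $a_l=(b_l\beta_l\lambda_l)^2$. Then $D$ maps finitely onto $\{z=0\}$, by $b_l=r_l^2$.

Let $Y_2=\IA^{2m+1}$, with coordinates $(c_1,\ldots,c_m,b,\theta_m)$, and put
\[
\theta_{l-1}=\theta_l^2-\beta_{l-1}c_l\quad(l=m,\ldots,2),\qquad a_l=b_l\theta_l^2.
\]
The formulas
\[
b_l=r_l^2,\qquad\theta_m=\lambda_mr_m,\qquad c_1=\lambda_1^2,\qquad c_l=\lambda_l^2-\lambda_{l-1}r_{l-1}\quad(l\geq2)
\]
define a finite morphism $D\to Y_2$. By descending induction, $\theta_l$ pulls back to $\beta_l\lambda_lr_l=t_l/b_l$. So this is a $B$-morphism, and its image has function field $K_2$.

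Thus $(Y_1,Y_2)$ is a smooth marked pair, and $D$ maps finitely onto a divisor in each $Y_i$. All the $2m$ divisors $\{b_l=0\}$, $\{\theta_l=0\}$ of $Y_2$ contain the subvariety $\{b=\theta_m=0\}$, of codimension $m+1$.
\end{example}

We do not know whether local models of this kind can be assembled globally.

\begin{question}
Does every nc variety have a compactification with smooth normalization, if no condition is imposed on the boundary?
\end{question}

\begin{thebibliography}{BBR}

\bibitem[Ab]{Ab} S.~Abhyankar, \emph{Simultaneous resolution for algebraic surfaces}, Amer. J. Math. \textbf{78} (1956), 761--790.

\bibitem[AT]{AT} D.~Abramovich and M.~Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

\bibitem[BBB]{BBB} A.~Belotto da Silva, F.~Bernard and E.~Bierstone, \emph{Formal splitting and stack-theoretic normal crossings desingularization}, arXiv:2603.19365.

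\bibitem[BB]{BB} A.~Belotto da Silva and E.~Bierstone, \emph{Group-circulant singularities and partial desingularization preserving normal crossings}, arXiv:2602.09114.

\bibitem[BBR]{BBR} A.~Belotto da Silva, E.~Bierstone and R.~Ronzon Lavie, \emph{Partial desingularization}, arXiv:2211.15713. (Numbering refers to the arXiv version.)

\bibitem[Be]{Be} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

\bibitem[BLM]{BLM} E.~Bierstone, P.~Lairez and P.~D.~Milman, \emph{Resolution except for minimal singularities II. The case of four variables}, Adv. Math. \textbf{231} (2012), 3003--3021.

\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem[Cu]{Cu} S.~D.~Cutkosky, \emph{Generically finite morphisms}, arXiv:math/0109003.

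\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Semi log resolutions}, arXiv:0812.3592.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Abelian varieties}, in: Arithmetic Geometry (G.~Cornell and J.~H.~Silverman, eds.), Springer, New York, 1986, 103--150.

\bibitem[W\l]{Wl} J.~W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and Galois actions}, arXiv:2602.14266.

\end{thebibliography}
\end{document}
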